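# Zeta-determinants for all self-adjoint elliptic boundary conditions, and gluing without a product collar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be any formally self-adjoint first-order elliptic operator on a compact manifold with boundary. We prove a comparison formula for the zeta-determinant and the eta invariant, valid for all self-adjoint well-posed pseudodifferential boundary conditions, and a gluing formula that needs no assumption near the cut. The local term in the gluing formula vanishes for the determinant in even dimensions and for the eta invariant in odd dimensions. For operators of Dirac type we also compute the residue of the eta function at zero. It vanishes for the Atiyah–Patodi–Singer problem of a twisted Dirac operator with any metric. It need not vanish for a general Dirac-type operator, even one of product form.

## 1. Introduction

### 1.1 Known results

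The spectral theory of Dirac operators on manifolds with boundary is organized around two questions (see the survey [Le]). How do the zeta-determinant and the eta invariant depend on the boundary condition? How do they behave when a closed manifold is cut in two?

**Comparison.** Lesch–Wojciechowski [LW] and Müller [M] compared the eta invariants of two Atiyah–Patodi–Singer (APS) conditions that differ on the kernel of the tangential operator. Lee [L1] and Park–Wojciechowski [PW] did the same for determinants. The strongest general results are those of Scott–Wojciechowski [SW], Scott [Sc] and Loya–Park [LP]. They express the ratio of determinants as a Fredholm determinant, for conditions that differ from the Calderón condition by a smoothing operator. Outside this class there are results for local conditions [F, BFK] and for particular conditions on product collars [BL, HL].

**Gluing.** The gluing formula for eta is due to Bunke, Wojciechowski, Müller, Brüning–Lesch and others; see [Bu, W, BL]. Kirk–Lesch [KL] identified its integer term as a Maslov index. The gluing formula for the determinant is due to Loya–Park [LP]. All of these assume that the operator has product form near the cut. Without that assumption, the Fredholm determinant in [LP] need not exist.

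**Regularity at zero.** Grubb [G3] proved that the zeta function is regular at $0$, and that the eta function has at most a simple pole there, under a commutation hypothesis on principal symbols. The eta residue is known to vanish for local conditions [GS], for compatible Dirac operators of product form with APS conditions [DW, M], and for certain perturbations and special families [W, BL, G3]. The non-product APS problem is left open in [G3].

This paper treats all three problems with no product structure and no smallness assumption on the boundary condition.

### 1.2 Setting

Let $M$ be compact of dimension $n=d+1\ge2$, with boundary $Y$. Let $D$ be a formally self-adjoint first-order elliptic differential operator on a Hermitian bundle $E$. Put $A=iD$. Green's formula reads
$$2\operatorname{Re}\langle Aw,w\rangle=\int_Y\langle Jw,w\rangle=\|\gamma_+w\|^2-\|\gamma_-w\|^2. \tag{1}$$
Here $J$ is an invertible Hermitian bundle map with positive and negative subbundles $E^\pm$, and $\gamma_\pm w$ are the components of $|J|^{1/2}w|_Y$. Write $\varepsilon=\operatorname{sign}J$.

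For $\mu\ge0$ define
$$K(\mu)\gamma_-w=\gamma_+w\qquad\text{whenever }(A+\mu)w=0 .$$
We show in §2 that $K=K(0)$ is a unitary pseudodifferential operator. Its graph is the Cauchy data space of $D$.

A **boundary condition** is a classical pseudodifferential operator $S:E^+\to E^-$ of order $0$ such that $\|S\|\le1$ and $1+SK$ is elliptic. Let $A_S=iD_S$ be $A$ on the domain
$$\{w\in H^1:\ \gamma_-w+S\gamma_+w=0\}.$$
The main cases are the following.

* $S=0$ is a local condition. For Dirac operators it is the chiral condition used by Singer [Si].
* The unitary $S$ give exactly the self-adjoint well-posed conditions. Indeed, a projection onto a Lagrangian for (1) has the form $\frac12\left(\begin{smallmatrix}1&S^*\\S&1\end{smallmatrix}\right)$ with $S$ unitary [KL, §2], and well-posedness means that $1+SK$ is elliptic.
* $S=C:=K^*$ is the Calderón condition.
* If $D$ is of Dirac type and $u$ is the distance to $Y$, then along $Y$
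$$A=-\varepsilon\partial_u+\begin{pmatrix}0&\beta\\-\beta^*&0\end{pmatrix}+\text{order }0, \tag{2}$$
with $\beta$ a first-order differential operator on $Y$. Write $\beta=\Phi_\beta|\beta|$ with $\Phi_\beta$ unitary. Then $S=-\Phi_\beta^*$ is an APS condition. The choice of $\Phi_\beta$ on $\ker\beta$ is the choice of involution in [L1].

The eigenvalues $a$ of $A_S$ have $\operatorname{Re}a\ge0$. Using principal branches and algebraic multiplicities, put
$$\zeta_S(s)=\sum_{a\ne0}a^{-s},\qquad \log\operatorname{Det}A_S=-\zeta_S'(0).$$
Let $h_S$ be the multiplicity of the eigenvalue $0$. For unitary $S$,
$$\zeta_S(s)=\cos(\pi s/2)\,\zeta(|D_S|,s)-i\sin(\pi s/2)\,\eta(D_S,s).$$
Suppose $\zeta_S$ is regular at $0$. Then $\zeta(|D_S|,s)$ is regular there, and $\eta(D_S,s)=\rho(D,S)/s+\eta(D_S)+O(s)$ for some real numbers $\rho(D,S)$ and $\eta(D_S)$. Moreover
$$\operatorname{Im}\zeta_S(0)=-\tfrac\pi2\rho(D,S),\qquad \log\operatorname{Det}A_S=\tfrac12\log\operatorname{Det}D_S^2+\tfrac{i\pi}2\eta(D_S). \tag{3}$$

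Fix a positive elliptic operator $Q$ of order $1$ on $E^-$. For a classical operator $L$ on $Y$, the noncommutative residue and the weighted trace are defined by
$$\operatorname{Tr}(LQ^{-s})=\frac{\operatorname{res}L}{s}+\operatorname{tr}^QL+O(s).$$

Define the **parity** $\sigma$ on homogeneous components of symbols by
$$(\sigma a)_m(x,\xi)=(-1)^ma_m(x,-\xi).$$
It is an involutive $*$-automorphism of the symbol algebra and fixes differential operators. Identities involving $\sigma$ are identities of symbols. If $\sigma L=(-1)^nL$, then $L$ has a **canonical trace** $\operatorname{TR}L$, which depends on no auxiliary choice [KV, G4].

### 1.3 Results

**Theorem A (comparison).** *Let $S$ be any boundary condition.*

1. *The function $\zeta_S$ is meromorphic for $\operatorname{Re}s>-1$ and regular at $0$, and*
$$\zeta_S(0)+h_S=\zeta_0(0)+h_0-\operatorname{res}\log(1+SK).$$
2. *If $A_S$ is invertible, so are $A_0$ and $1+SK$, and*
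$$\log\operatorname{Det}A_S=\log\operatorname{Det}A_0+\operatorname{tr}^Q\log(1+SK)-c_S .$$
*The constant $c_S$ is local. It is the integral (11) of a density on $Y$ determined by finite jets of the coefficients of $D$ and of the symbols of $S$ and $Q$.*
3. *If $A_S$ and $A_{S'}$ are invertible and $S-S'$ has order $<-d$, then*
$$\operatorname{Det}A_S/\operatorname{Det}A_{S'}={\det}_F\big((1+SK)(1+S'K)^{-1}\big).$$

In particular, if $S$ is unitary, $D_S$ is invertible and $U=SK$, then
$$\log\frac{\operatorname{Det}D_S^2}{\operatorname{Det}D_C^2}=\operatorname{tr}^Q\log\frac{2+U+U^*}4-2\operatorname{Re}(c_S-c_C),$$
$$\eta(D_S)-\eta(D_C)=\frac1{\pi i}\operatorname{tr}^Q\log U-\frac2\pi\operatorname{Im}(c_S-c_C).$$

Part 3 is the Scott–Wojciechowski formula for an arbitrary first-order operator. Part 2 also determines the base point of that formula: up to a local factor, $\operatorname{Det}A_C$ is the determinant of the local problem $A_0$.

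Part 1 can be applied to $\left(\begin{smallmatrix}0&P^*\\P&0\end{smallmatrix}\right)$. It then shows that $\zeta(P_\Pi^*P_\Pi,s)$ is regular at $0$ for every first-order elliptic $P$ and every well-posed projection $\Pi$. This removes the commutation hypothesis of [G3].

Now let $X=M_1\cup_YM_2$ be closed, and let $D_X=-iA_X$ be a self-adjoint first-order elliptic differential operator on $X$. Define $E^\pm$ using $M_1$; their roles are reversed for $M_2$. Given boundary conditions $S_1,S_2$ on the two pieces, define three operators on $E^-$:
$$W=-K_2K_1,\qquad U_1=S_1K_1,\qquad U_2=K_2S_2 .$$
Call $(S_1,S_2)$ a **mirror pair** if $S_2=\sigma(S_1^*)$. The two Calderón conditions form a mirror pair, and so do complementary APS conditions.

**Theorem B (gluing).** *Suppose $A_X$, $A_{S_1}$ and $A_{S_2}$ are invertible.*

1. *There is a local constant $c$ such that*
$$\log\operatorname{Det}A_X-\sum_{j=1}^2\log\operatorname{Det}A_{S_j}=\operatorname{tr}^Q\Big[\log(1+W)-\sum_{j=1}^2\log(1+U_j)\Big]-c .$$
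2. *For a unitary mirror pair the following hold, with no local term and no auxiliary operator:*
$$n\text{ even:}\quad\log\frac{\operatorname{Det}D_X^2}{\operatorname{Det}D_{S_1}^2\operatorname{Det}D_{S_2}^2}=\operatorname{TR}\Big[\log|1+W|^2-\sum_j\log|1+U_j|^2\Big],$$
$$n\text{ odd:}\quad\eta(D_X)-\eta(D_{S_1})-\eta(D_{S_2})=\frac1{\pi i}\operatorname{TR}\Big[\log W-\sum_j\log U_j\Big].$$
3. *Let $n$ be odd and $D_X$ of Dirac type. Let $S_1$ be unitary with $\sigma S_1=-S_1$, for example any APS condition. Let $S_2=-S_1^*$ be the complementary condition. Then*
$$\eta(D_X)=\eta(D_{S_1})+\eta(D_{S_2})-2\operatorname{sf},$$
*where $\operatorname{sf}\in\mathbb Z$ is the net number of eigenvalues of $U_2^tU_1^t$, $0\le t\le1$, that cross $-1$ counterclockwise.*

For the Calderón conditions in even dimensions, part 2 becomes
$$\operatorname{Det}D_X^2=\operatorname{Det}D_{C_1}^2\cdot\operatorname{Det}D_{C_2}^2\cdot\exp\operatorname{TR}\log\frac{2+W+W^*}4 .$$
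So in even dimensions the Loya–Park formula holds for every metric and every such operator, once the Fredholm determinant is replaced by the Kontsevich–Vishik determinant.

Call $\beta$ in (2) **compatible** if the first two terms of (2) define, on $\mathbb R\times Y$, $i$ times the Dirac operator of a translation-invariant unitary Clifford connection. Such a $\beta$ always exists. For a twisted spin Dirac operator, the intrinsic Dirac operator of $Y$ gives one.

**Theorem C (the pole of eta).** *Let $S$ be a unitary boundary condition.*

1. *The residue $\rho(D,S)$ is constant under smooth deformations of $D$ that fix the principal symbol over $Y$.*
2. *If $D$ is of Dirac type and $\beta$ is compatible, then*
$$\rho(D,S)=\frac1{\pi i}\operatorname{res}\log(-S\Phi_\beta).$$
*In particular, the APS eta function of a twisted Dirac operator is regular at $0$ for every metric and connection.*
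3. *There is a Dirac-type operator on $[0,1]\times S^2$, of product form near the boundary, whose APS eta function has a pole at $0$.*

The regularity theorem for product APS problems is sometimes stated for all Dirac-type operators, for example in [KL, Theorem 3.1]. Part 3 shows that the compatibility hypothesis of [DW] cannot simply be dropped.

As in [L1], the determinant formulas assume invertibility. For the determinant in odd dimensions and for eta in even dimensions, the local gluing term is given by (11), but we do not evaluate it in terms of curvature.

**Sources of the method.** Differentiating in a spectral parameter follows [F, BFK, Sc, LP]. The family $K(\mu)$ is a characteristic function in the sense of Livšic. Section 3 uses a simplified form of the weakly parametric calculus of Grubb–Seeley [GrS]. Lee [L2] used parity to remove the local gluing constant for Laplacians in even dimensions.

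Two observations drive the proofs. The principal symbol of $K(\mu)$ vanishes at $\xi=0$, which makes $c_S$ local even though $S$ is not. The two sides of any cut satisfy $K_2(\mu)=\sigma(K_1(\mu)^*)$, which replaces the reflection symmetry of a product collar.

## 2. The family $K(\mu)$

Take a collar with coordinate $u\ge0$. Trivialize $E$ and the density along $u$, preserving the splitting given by the sign of $J(u)$, and multiply $A+\mu$ on both sides by $|J(u)|^{-1/2}$. The equation $(A+\mu)w=0$ becomes
$$\partial_uv=\varepsilon\Lambda v,\qquad \Lambda=B(u)+\mu H(u). \tag{4}$$
Here $B(u)$ is a formally skew-adjoint first-order differential operator on $Y$, $H=|J|^{-1}>0$, and $v_\pm(0)=\gamma_\pm w$.

**Lemma 1.** *$K(\mu)$ is a classical parameter-dependent pseudodifferential operator of order $0$ for $\mu\ge0$. The operator $K(0)$ is unitary, and $\|K(\mu)f\|<\|f\|$ for $\mu>0$ and smooth $f\neq0$. The principal symbol $k_0(x,\xi,\mu)$ is unitary for $\mu=0$, has norm $<1$ for $\mu>0$, and satisfies*
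$$k_0(x,0,\mu)=0. \tag{5}$$

*Proof.* Let $b$ be the principal symbol of $B$ and put $p=\varepsilon(b+\mu H)$. Suppose $pv=i\tau v$ with $\tau$ real and $v\ne0$. Pairing with $\varepsilon v$ and taking real parts gives $\mu\langle Hv,v\rangle=0$. So $\mu=0$, and ellipticity then gives $\xi=0$. Thus $p$ has no imaginary eigenvalue when $(\xi,\mu)\ne0$.

Along solutions of $v'=pv$ we have $\langle\varepsilon v,v\rangle'=2\mu\langle Hv,v\rangle$. For $\mu>0$ the form $\langle\varepsilon v,v\rangle$ is therefore negative definite on the stable subspace and positive definite on the unstable subspace. For $\mu=0$ it vanishes on both. Counting dimensions shows that the stable subspace is the graph of a map $k_0:E^-\to E^+$ with the stated norms. At $\xi=0$ we have $p=\mu\varepsilon H$, whose stable subspace is $E^-$. This gives (5).

Hence $(A+\mu,\gamma_-)$ is a parameter-elliptic differential boundary problem. Such a problem is invertible for large $\mu$, and its solution operator is a classical parameter-dependent Poisson operator [Se, G1, G2]. Our problem has index zero, and by (1) it is injective for $\mu>0$. So it is invertible for all $\mu>0$. Let $P(\mu)f$ be the solution of $(A+\mu)w=0$, $\gamma_-w=f$. Then $K(\mu)=\gamma_+P(\mu)$.

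By (1), $\ker A_0$ consists of the solutions of $Aw=0$ that vanish on $Y$. By Green's formula it is orthogonal to the range of $A$. Adding to $A$ the smoothing projection onto $\ker A_0$ therefore leaves $P(\mu)$ unchanged and makes the problem invertible at $\mu=0$. So $K(\mu)$ extends smoothly to $\mu=0$.

Finally, (1) gives $\|K(\mu)f\|^2+2\mu\|P(\mu)f\|^2=\|f\|^2$. The same construction for $-D$ gives an inverse of $K(0)$. ∎

Apply the lemma to $M$ with $[0,u)\times Y$ removed, and differentiate $v_+=K(u,\mu)v_-$ using (4). This gives the Riccati equation
$$\partial_uK=\Lambda_{++}K+K\Lambda_{--}+\Lambda_{+-}+K\Lambda_{-+}K. \tag{6}$$
At the level of principal symbols, its linearization at $k_0$ is
$$z\mapsto(p_{++}-k_0p_{-+})z-z(p_{--}+p_{-+}k_0).$$
The first bracket has the unstable eigenvalues of $p$ and the second has the stable ones, so this map is invertible. Consequently (6) has exactly one formal solution $\sum_{j\ge0} k_{-j}$ with leading term $k_0$. Each $k_{-j}$ depends only on a finite jet of the coefficients of $D$.

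Extend $\sigma$ to symbols homogeneous in $(\xi,\mu)$ by $(\sigma a)_m(x,\xi,\mu)=(-1)^ma_m(x,-\xi,\mu)$. It is still a $*$-automorphism, and $\sigma(\mu)=-\mu$.

**Lemma 2.** *For $X=M_1\cup_YM_2$ we have $K_2(\mu)=\sigma(K_1(\mu)^*)$.*

*Proof.* Use (4) on a two-sided collar, with $M_2$ on the side $u\le0$. There $v_-=K_2v_+$, so
$$-\partial_uK_2=\Lambda_{--}K_2+K_2\Lambda_{++}+\Lambda_{-+}+K_2\Lambda_{+-}K_2. \tag{7}$$
Since $\Lambda^*=-B+\mu H$, we have $\sigma(\Lambda^*)=-\Lambda$. Taking the adjoint of (6) and applying $\sigma$ shows that $\sigma(K_1^*)$ solves (7).

For $\mu>0$, the principal symbol of $\sigma(K_1^*)$ has norm $<1$. Its graph is thus a $p$-invariant subspace of dimension $\operatorname{rk}E^+$ on which $\langle\varepsilon v,v\rangle>0$. It contains no stable eigenvector, so it is the unstable subspace. Hence $\sigma(K_1^*)$ and $K_2$ have the same principal symbol, for $\mu=0$ as well by continuity. Uniqueness of formal solutions holds for (7) as it does for (6). ∎

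## 3. The weighted trace of $\log(1+U(\mu))$

Let $\mu$ range over $I=[0,\infty)$ or $I=[1,\infty)$. Let $\Sigma^{m,r}$ consist of the families of operators on $Y$ whose local symbols satisfy
$$|\partial_x^{\alpha'}\partial_\xi^\alpha\partial_\mu^la|\lesssim(1+|\xi|)^{m-|\alpha|}(1+|\xi|+\mu)^{r-l},$$
and whose kernels off the diagonal are smooth with $l$-th $\mu$-derivative $O((1+\mu)^{r-l})$.

These weights satisfy Peetre's inequality uniformly in $\mu$, so the standard calculus applies uniformly. In particular $\Sigma^{m,r}\Sigma^{m',r'}\subset\Sigma^{m+m',r+r'}$. The usual expansions hold for products and adjoints, and each further term lowers the first index by one.

Call $a\in\Sigma^{m,r}$ **classical** if it has components $a_{m+r-j}$, $j\ge0$, with the following properties. They are smooth for $\xi\ne0$, $\mu\ge0$ and homogeneous of degree $m+r-j$ in $(\xi,\mu)$. They satisfy
$$|\partial_x^{\alpha'}\partial_\xi^\alpha\partial_\mu^la_{m+r-j}|\lesssim|\xi|^{m-j-|\alpha|}(|\xi|+\mu)^{r-l}. \tag{8}$$
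Finally, $a-\chi(\xi)\sum_{j<k}a_{m+r-j}\in\Sigma^{m-k,r}$ for all $k$, where $\chi$ excises $\xi=0$. By Taylor expansion of the components at $\mu=0$, such a family is classical in the usual sense for each fixed $\mu$, with homogeneous terms that are polynomials in $\mu$.

Clearly $S\in\Sigma^{0,0}_{\rm cl}$. The key fact is
$$K(\mu)\in\Sigma^{1,-1}_{\rm cl}.$$
To see this, note that (5) gives $|\partial_x^{\alpha'}\partial_\mu^lk_0|\lesssim|\xi|(|\xi|+\mu)^{-1-l}$. Every other estimate needed involves a $\xi$-derivative or a lower-order term. These follow from $(|\xi|+\mu)^{-k}\le|\xi|^{1-k}(|\xi|+\mu)^{-1}$ for $k\ge1$.

Call $U\in\Sigma_{\rm cl}^{1,-1}$ **admissible on $I$** if:

* $\|U(\mu)\|\le1$ and $1+U(\mu)$ is invertible for all $\mu\in I$;
* $(1+tu_0)^{-1}$ is uniformly bounded for $0\le t\le1$, $\xi\ne0$, $\mu\ge0$, where $u_0$ is the leading component.

The family $U(\mu)=SK(\mu)$ is admissible on $[1,\infty)$. Indeed, $1+ts_0k_0$ is a continuous function of $t$, $x$, $\xi/|\xi|$ and $\mu/(|\xi|+\mu)\in[0,1]$, which range over a compact set. It is invertible when $t<1$ or $\mu>0$ by Lemma 1, and in the remaining case by ellipticity. So its inverse is bounded. It also follows that $1+U(\mu)$ is elliptic of index zero. By Lemma 1 it is injective, hence invertible, for every $\mu>0$.

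If $1+SK(0)$ is injective, the family is admissible on $[0,\infty)$. The same statements hold for $K(\mu)S$.

**Lemma 3.** *If $U$ is admissible, then $\log(1+U)\in\Sigma^{1,-1}_{\rm cl}$. Its components are determined locally by those of $U$, compatibly with $\sigma$ and with adjoints.*

*Proof.* Put $T=1+tU$. The standard parametrix construction gives $G\in\Sigma^{0,0}_{\rm cl}$ with $TG=1-R$ and $GT=1-R'$, where $R,R'\in\Sigma^{-\infty,0}$. All bounds are uniform in $t\in[0,1]$. We have
$$T(1-tUG)=1+tUR,\qquad UR\in\Sigma^{-\infty,-1}.$$
Thus $\|UR\|=O(1/\mu)$, and $\|T^{-1}\|$ is bounded for large $\mu$. It is bounded on compact subsets of $I$ by continuity. Differentiating gives $\|\partial_\mu^lT^{-1}\|=O((1+\mu)^{-l})$.

The identity $T^{-1}=G+GR+R'T^{-1}R$ now shows that $T^{-1}\in\Sigma_{\rm cl}^{0,0}$. Its expansion is the unique formal inverse of the expansion of $T$. The lemma follows from
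$$\log(1+U)=\int_0^1U(1+tU)^{-1}dt. \tag{9}$$
∎

Write $\bar d\xi=(2\pi)^{-d}d\xi$, and let $\operatorname{fp}\!\int$ denote the constant term of $\int_{|\xi|\le R}$ as $R\to\infty$. In a chart, $\log Q$ has symbol $\log|\xi|+q$ with $q$ classical of order $0$. For a classical operator $L$ with symbol $\ell$, Paycha and Scott [PS] prove that
$$\operatorname{tr}^QL=\int_Y\Big(\operatorname{fp}\!\int\operatorname{tr}\ell\,\bar d\xi-\int_{|\xi|=1}\operatorname{tr}(\ell\#q)_{-d}\,\bar d\xi\Big)dx, \tag{10}$$
and that the integrand is a globally defined density. Here $\#$ is composition of symbols.

**Proposition 4.** *Let $L\in\Sigma^{1,-1}_{\rm cl}$. As $\mu\to\infty$,*
$$\operatorname{tr}^QL(\mu)=\sum_{k=0}^d(c_k-r_k\log\mu)\mu^k+O(\mu^{-1}\log\mu),$$
*and the expansion may be differentiated any number of times. Here $r_0$ is the residue of the symbol $\sum_j\ell_{-j}(x,\xi,0)$, and $c_0$ equals*
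$$c(L):=\int_Y\Big(\operatorname{fp}\!\int\operatorname{tr}\ell_{-d}(x,\xi,1)\,\bar d\xi-\int_{|\xi|=1}\operatorname{tr}(\ell|_{\mu=0}\#q)_{-d}\,\bar d\xi\Big)dx. \tag{11}$$

*Proof.* The second term in (10) is a polynomial in $\mu$ of degree at most $d$. Its constant term is the second term in (11).

For the first term, write $\ell=\sum_{j=0}^d\ell_{-j}+e$, with no cutoff. For $\mu\ge2$, (8) and the remainder estimate give
$$|\partial_\mu^le|\lesssim\min\big(|\xi|^{1-d},|\xi|^{-d}\big)\,(|\xi|+\mu)^{-1-l}.$$
Hence $\partial_\mu^l\int e\,\bar d\xi=O(\mu^{-1-l}\log\mu)$.

By (8), each $\ell_{-j}$ with $j\le d$ is integrable near $\xi=0$. Homogeneity gives
$$\int_{|\xi|\le R}\operatorname{tr}\ell_{-j}(x,\xi,\mu)\,\bar d\xi=\mu^{d-j}g_j(R/\mu),\qquad g_j(R)=\int_{|\xi|\le R}\operatorname{tr}\ell_{-j}(x,\xi,1)\,\bar d\xi .$$
As $R\to\infty$, $g_j(R)$ is a combination of positive powers of $R$ plus $r'_j\log R+c'_j+o(1)$. So $\ell_{-j}$ contributes $\mu^{d-j}(c'_j-r'_j\log\mu)$ to the finite part. For $j=d$, the number $c'_d$ is the first integrand in (11), and $r'_d=\int_{|\xi|=1}\operatorname{tr}\ell_{-d}(x,\xi,0)\,\bar d\xi$.

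The integrand of (11) is a coefficient in the expansion of a global density, so it is itself a global density. ∎

Since $\operatorname{tr}^Q(L^*)=\overline{\operatorname{tr}^QL}$, we have
$$c(L^*)=\overline{c(L)}. \tag{12}$$

Now take $Q=\Delta^{1/2}$, with $\Delta$ a positive differential operator of Laplace type. Then $\sigma q=q$ [KV]. The substitution $\xi\mapsto-\xi$ in (11) gives
$$c(\sigma L)=(-1)^dc(L). \tag{13}$$
For this $Q$, if a single operator satisfies $\sigma L=(-1)^{d+1}L$, the same substitution kills the second term of (10). What remains is the definition of the canonical trace, so $\operatorname{tr}^QL=\operatorname{TR}L$.

## 4. Proof of Theorem A

Put $N=n+1$ and $\partial=\partial_\mu$. For admissible $U$ define
$$F_U(\mu)=\operatorname{tr}^Q\log(1+U(\mu)),\qquad \Theta_U(\mu)=\operatorname{Tr}\partial^{N-1}\big((1+U)^{-1}\partial U\big).$$
Each $\mu$-derivative lowers the order by one. So every Leibniz term in $\Theta_U$ has order $-N$, and its factors may be permuted cyclically under the trace.

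By (9),
$$\partial\log(1+U)=\int_0^1(1+tU)^{-1}\,\partial U\,(1+tU)^{-1}dt .$$
Also $\int_0^1(1+tU)^{-2}dt=(1+U)^{-1}$. Since $\operatorname{tr}^Q$ is linear and equals the trace in order $<-d$, Taylor's formula gives
$$F_U^{(N)}=\operatorname{Tr}\partial^N\log(1+U)=\Theta_U. \tag{14}$$

**Lemma 5.** *For $\mu>0$ the resolvent $R_S=(A_S+\mu)^{-1}$ exists, and with $U=SK(\mu)$,*
$$(-1)^{N-1}(N-1)!\,\operatorname{Tr}(R_S^N-R_0^N)=\Theta_U. \tag{15}$$

*Proof.* Put $G=(1+U)^{-1}S\gamma_+R_0$. Then $R_0-PG$ is a right inverse of $A+\mu$ and is annihilated by $\gamma_-+S\gamma_+$. By (1), $A_S+\mu$ is injective. Hence $R_S=R_0-PG$.

Differentiating the boundary problem for $P$ gives $\partial P=-R_0P$. So $GP=-(1+U)^{-1}\partial U$.

If $j+k=N-1$, then $\partial^jP\,\partial^kG$ maps $L^2(M)$ to $H^N(M)$, and $\partial^kG\,\partial^jP$ maps $H^{1/2}(Y)$ to $H^{N+1/2}(Y)$. Both are trace class. They have the same nonzero eigenvalues, so their traces agree by Lidskii's theorem. Summing the Leibniz terms gives $\operatorname{Tr}\partial^{N-1}(R_S-R_0)=\Theta_U$, which is (15). ∎

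For unitary $S$, the operator $A_S$ is skew-symmetric with compact resolvent. So $A_S-\mu$ is injective of index zero, and $D_S$ is indeed self-adjoint.

**Part 1.** Since $R_S$ maps into $H^1$, Weyl's inequality gives $\sum_{a\ne0}|a|^{-t}<\infty$ for $t>n$. Also $|a+\mu|^2\ge|a|^2+\mu^2$. Lidskii's theorem and the beta integral then give, for $n<\operatorname{Re}s<N$,
$$\zeta_S(s)=\frac{\Gamma(N)}{\Gamma(s)\Gamma(N-s)}\int_0^\infty\mu^{N-s-1}\big(\operatorname{Tr}R_S^N-h_S\mu^{-N}\big)d\mu. \tag{16}$$

For the local problem $A_0$, Seeley's theorem [Se, G2] gives $\operatorname{Tr}R_0^N=\sum_{k=0}^nb_k(0)\mu^{k-N}+O(\mu^{-1-N})$. The $N$-th derivative of $\mu^k\log\mu$ contains no logarithm when $0\le k\le d$. So (14), (15) and Proposition 4 give
$$\operatorname{Tr}R_S^N=\sum_{k=0}^nb_k(S)\mu^{k-N}+O(\mu^{-1-N}\log\mu),\qquad b_0(S)=b_0(0)-r_0,$$
where $r_0=\operatorname{res}\log(1+SK)$. This residue depends only on the symbol, so it is defined even if $1+SK$ has a kernel.

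By (16), $\zeta_S$ continues meromorphically to $\operatorname{Re}s>-1$, is regular at $0$, and satisfies $\zeta_S(0)=b_0(S)-h_S$.

**Part 2.** We have $\ker A_0\subset\ker A_S$, and $P(0)$ maps $\ker(1+SK)$ injectively into $\ker A_S$. So $A_0$ is invertible and $U$ is admissible on $[0,\infty)$.

Let $\tilde F$ be $F=F_U$ minus its Taylor polynomial of degree $N-1$ at $0$. Insert (14) and (15) into (16) and integrate by parts $N$ times. There are no boundary terms when $N-1<\operatorname{Re}s<N$. Using $\Gamma(s)\Gamma(-s)=-\pi/(s\sin\pi s)$, we get
$$\zeta_S(s)-\zeta_0(s)=\frac{s\sin\pi s}\pi\int_0^\infty\mu^{-s-1}\tilde F\,d\mu .$$
The integral equals
$$\int_0^1\mu^{-s-1}\tilde F\,d\mu-\sum_{k<N}\frac{F^{(k)}(0)}{k!\,(s-k)}+\int_1^\infty\mu^{-s-1}F\,d\mu .$$
By Proposition 4, its continuation near $s=0$ is $-r_0s^{-2}+(c_0-F(0))s^{-1}+O(1)$. Therefore
$$\log\operatorname{Det}A_S-\log\operatorname{Det}A_0=F_U(0)-c\big(\log(1+U)\big). \tag{17}$$
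This is part 2, with $c_S=c(\log(1+SK(\mu)))$. Locality follows from (6), Lemma 3 and (11).

**Part 3.** The components of degree $\ge-d$ are the same for $S$ and $S'$, so $c_S=c_{S'}$. The logarithmic derivative of $t\mapsto\det_F((1+tSK)(1+tS'K)^{-1})$ is
$$\operatorname{Tr}\big[(1+tSK)^{-1}SK-(1+tS'K)^{-1}S'K\big].$$
Integrate over $[0,1]$ and use (9) and part 2. ∎

**Example: the first case beyond trace class.** Let $D$ be of Dirac type and let $Q$ have principal symbol $|\xi|$. Take $S=e^{i\theta}K^*$ with $\theta=\theta^*$ of order $-d$, and assume $D_S$ is invertible.

By (6), $k_0(\xi,\mu)=\kappa\,k_0(\xi,0)$ with $\kappa=|\xi|/(\mu+\sqrt{\mu^2+|\xi|^2})$. Passing from $C$ to $S$ changes $\ell_{-d}$ by $i\theta_{-d}\,\kappa/(1+\kappa)$. Hence
$$c_S-c_C=i\operatorname{res}\theta\cdot\operatorname{fp}\!\int_0^\infty\frac{1+r-\sqrt{1+r^2}}{2r}\,dr=\frac i2(1-\log2)\operatorname{res}\theta .$$
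It follows that
$$\eta(D_S)-\eta(D_C)=\frac1\pi\big(\operatorname{tr}^Q\theta-(1-\log2)\operatorname{res}\theta\big).$$
So the local term in Theorem A does occur.

## 5. Proof of Theorem B

Let $W,U_1,U_2$ depend on $\mu$ through $K_j(\mu)$.

**Part 1.** On $M_1\sqcup M_2$, the operator $A_X$ is defined by the transmission condition $w_1|_Y=w_2|_Y$. Regard boundary data as sections of $E^-\oplus E^+$ over a single copy of $Y$. The proof of Lemma 5 then applies, with
$$1+U=\begin{pmatrix}1&-K_2\\-K_1&1\end{pmatrix}.$$

The family $W$ is admissible on $[0,\infty)$, by the argument given for $SK(\mu)$. Here $1+W(0)$ is elliptic because the stable and unstable subspaces of $p$ are complementary. It is injective because $A_X$ is.

The operators $A_0$ on $M_1$ and $M_2$ are also invertible, since an element of either kernel extends by zero to an element of $\ker A_X$.

The diagonal entries of $(1+U)^{-1}\partial U$ are
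$$-(1+W)^{-1}K_2\,\partial K_1\qquad\text{and}\qquad-K_1(1+W)^{-1}\partial K_2 .$$
By cyclicity, $\Theta_U=\Theta_W$. Likewise $\Theta_{S_2K_2}=\Theta_{U_2}$.

The derivation of (17) used only (15) and admissibility. So (17) holds for $A_X$ with $W$, and for $A_{S_j}$ with $U_j$. On subtracting, the determinants of the local problems cancel. This proves part 1 with $c=c(L)$, where
$$L(\mu)=\log(1+W)-\log(1+U_1)-\log(1+U_2).$$

**Part 2.** Take $Q=\Delta^{1/2}$. Lemma 2 and the mirror condition give
$$\sigma W=W^*,\qquad\sigma U_1=U_2^*,\qquad\sigma U_2=U_1^* .$$
Hence $\sigma L=L^*$. By (12) and (13), $\bar c=(-1)^dc$. Thus $\operatorname{Re}c=0$ when $n$ is even, and $\operatorname{Im}c=0$ when $n$ is odd.

Moreover $\sigma(L\pm L^*)=\pm(L\pm L^*)$. So $\operatorname{tr}^Q$ equals $\operatorname{TR}$ on $L+L^*$ when $n$ is even, and on $L-L^*$ when $n$ is odd.

For unitary $V$ with $-1\notin\operatorname{spec}V$ we have $\log(1+V)=\log|1+V|+\frac12\log V$. Taking real and imaginary parts in part 1 and using (3) gives the two formulas.

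The Calderón conditions form a mirror pair by Lemma 2. For them $U_j(0)=1$, and $\operatorname{TR}1=0$ when $n$ is even. This gives the formula displayed after Theorem B.

For APS conditions, $\sigma|\beta|$ is a formal square root of $\beta^*\beta$ with negative principal symbol. So $\sigma|\beta|=-|\beta|$, and $\sigma\Phi_\beta=-\Phi_\beta$. Hence $\sigma S_1=-S_1$, and $(S_1,-S_1^*)$ is a mirror pair.

**Part 3.** Set $\mu=0$, $a=\log U_2$ and $b=\log U_1$. Then $\sigma a=-b$ and $\sigma b=-a$. Since $S_2S_1=-1$, we have $W=e^ae^b$. By part 2, it suffices to show that $\operatorname{tr}^Q(\log W-a-b)=-2\pi i\operatorname{sf}$.

For Dirac-type operators, $k_0(\xi,0)$ is odd in $\xi$. By Lemma 2, $W$ therefore has principal symbol $1$, and $a,b$ have opposite principal symbols. So $V_t=e^{ta}e^{tb}$ is unitary, and $V_t-1$ is compact. Put
$$\delta_t(a,b)=\frac d{dt}\operatorname{tr}^Q\big(\log V_t-t(a+b)\big).$$
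Here the logarithm is defined, locally in $t$, by a fixed cut near the negative axis that avoids the spectrum. The derivative does not depend on the cut. Replacing $(a,b)$ by $(-b,-a)$ inverts $V_t$, so
$$\delta_t(-b,-a)=-\delta_t(a,b). \tag{18}$$

With $G_z=(z-V_t)^{-1}$ and $\dot V_t=aV_t+V_tb$, the Cauchy formula gives
$$\frac d{dt}\log V_t-a-b=\frac1{2\pi i}\oint\log z\,[G_z\dot V_t,G_z]\,dz+[V_t^{-1},aV_t].$$
Apply the trace defect formula $\operatorname{tr}^Q[T_1,T_2]=\operatorname{res}(T_1[\log Q,T_2])$ (see [PS]). It shows that $\delta_t(a,b)$ depends only on the symbols of $a$ and $b$.

The parity $\sigma$ commutes with $[\log Q,\cdot\,]$, and it preserves $\operatorname{res}$ because $d$ is even. Therefore
$$\delta_t(a,b)=\delta_t(\sigma a,\sigma b)=\delta_t(-b,-a).$$
Together with (18), this gives $\delta_t=0$.

With the principal branch, $\operatorname{tr}^Q(\log V_t-t(a+b))$ thus starts at $0$ and changes only when an eigenvalue crosses $-1$. Each counterclockwise crossing contributes $-2\pi i$. ∎

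## 6. Proof of Theorem C

By Theorem A(1) and (3), any two unitary boundary conditions satisfy
$$\rho(D,S)-\rho(D,S')=\frac2\pi\operatorname{Im}\operatorname{res}\big[\log(1+SK)-\log(1+S'K)\big]=\frac1{\pi i}\operatorname{res}\big[\log(SK)-\log(S'K)\big]. \tag{19}$$

**Part 1.** Let $D^t$, $0\le t\le1$, be the deformation, with Cauchy data operators $K^t$. These all have the same principal symbol.

Consider $\mathcal D^t=D^0\oplus(-D^t)$ with the local self-adjoint condition $w_2|_Y=\varepsilon w_1|_Y$. The Cauchy data operator of $-D^t$ is $(K^t)^{-1}$. So the operator playing the role of $SK$ for this problem is
$$\mathcal U^t=\begin{pmatrix}0&(K^t)^{-1}\\-K^0&0\end{pmatrix}.$$
Its square has principal symbol $-1$, so the condition is elliptic.

For a smooth family with a fixed local self-adjoint elliptic condition, the eta residue is constant [GS]. We recall the reason. One has
$$\partial_t\operatorname{Tr}\big(\mathcal De^{-\tau\mathcal D^2}\big)=(1+2\tau\partial_\tau)\operatorname{Tr}\big(\dot{\mathcal D}e^{-\tau\mathcal D^2}\big).$$
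The last trace has an expansion without logarithms, so the right side has no $\tau^{-1/2}$ term.

At $t=0$, exchanging $w_1$ and $w_2$ preserves the domain and anticommutes with $\mathcal D^0$. So the eta residue of this local problem vanishes for every $t$.

At $t=1$, compare it with the decoupled problem $D^0_S\oplus(-D^1_S)$, whose boundary condition is $S\oplus S^{-1}$. Put $V=(K^1)^{-1}K^0$. The diagonal part of $\log(1+\mathcal U^1)$ is $\frac12\log(1-(\mathcal U^1)^2)$, so $\operatorname{res}\log(1+\mathcal U^1)=\operatorname{res}\log(1+V)$. Now (19) gives
$$\rho(D^0,S)-\rho(D^1,S)=\frac1{\pi i}\big[\operatorname{res}\log(SK^1V)-\operatorname{res}\log(SK^1)-\operatorname{res}\log V\big].$$

Modulo smoothing operators, $V=e^Z$ with $Z$ of order $-1$. Since $\operatorname{res}$ is a trace,
$$\frac d{d\tau}\operatorname{res}\log(SK^1e^{\tau Z})=\operatorname{res}Z .$$
Integrating over $[0,1]$ shows that the bracket vanishes.

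**Part 2.** Choose a geodesic collar and a unitary trivialization of $E$ along $u$. Let $\varphi$ be smooth with $0\le\varphi(u)\le u$, equal to $0$ near $u=0$ and to $u$ near the other end of the collar. In the metric and the principal symbol, replace $u$ by $(1-t)u+t\varphi(u)$. Use half-densities to keep the Hilbert space fixed.

This deforms the Clifford structure to one that is a product near $Y$, without changing it over $Y$. By a partition of unity, the Clifford connection defining $\beta$ extends over $M$. Interpolating zeroth-order terms then connects $D$ to a compatible Dirac operator $D^1$ of product form with tangential part $\beta$. By part 1, $\rho(D,S)=\rho(D^1,S)$.

For $D^1$ at $\mu=0$, equation (6) reads $\partial_uK=\beta-K\beta^*K$. The operator $-\Phi_\beta$ solves it, and the graph of its principal symbol is the stable subspace. So $K^1=-\Phi_\beta$ modulo smoothing operators.

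The APS eta function of a compatible Dirac operator of product form is regular at $0$ [DW, M]. That is, $\rho(D^1,-\Phi_\beta^*)=0$. Apply (19) to $D^1$ with $S'=-\Phi_\beta^*$.

**Part 3.** Let $T$ be the spin Dirac operator of the unit sphere $S^2$. Its eigenvalues are $\pm k$ for $k\ge1$, each with multiplicity $2k$. Let $m(u)$ be smooth, equal to a constant $m\in\mathbb C\setminus\mathbb R$ near $u=0$ and to $0$ near $u=1$. On two copies of the spinor bundle put
$$iD=\begin{pmatrix}-\partial_u&T+m(u)\\-(T+\overline{m(u)})&\partial_u\end{pmatrix}.$$
This $D$ is formally self-adjoint and of Dirac type. It has product form near both ends, with invertible tangential operators. Impose the APS conditions of those operators.

The end $u=1$ is compatible and contributes nothing to the formula in part 2. At $u=0$ the operator $\beta=T$ is compatible, while $S=-\Phi_{T+m}^*$. Modulo smoothing operators, $-S\Phi_T=e^{i\theta}$ with
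$$\theta=\arg(1+\bar mT^{-1})=-(\operatorname{Im}m)\,T^{-1}+\tfrac12\operatorname{Im}(m^2)\,T^{-2}+(\text{order }-3).$$
The spectrum of $T$ gives $\operatorname{res}T^{-1}=0$ and $\operatorname{res}T^{-2}=4$. Therefore
$$\operatorname{Res}_{s=0}\eta(D_{\rm APS},s)=\frac2\pi\operatorname{Im}(m^2),$$
which is nonzero for $m=1+i$. ∎
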